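\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\title{A Short Proof of the End-Degree Threshold for\\
Finite-Width Directed Hexagonal Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
An end containing many disjoint rays forces a wide grid. Write $k(n)$ for the smallest end in-degree that forces a subdivided directed hexagonal grid of width $n$. Answering a question of Hamann and Heuer, Zhu and Lyu showed that
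\[
k(n)=\left\lfloor\frac{3n}{2}\right\rfloor-1\qquad(n\ge4),
\]
and that $k(1)=1$, $k(2)=2$ and $k(3)=4$. We give a short, self-contained proof of their theorem. For the upper bound, an inductive construction of nested token schedules is replaced by one explicit sweep, in which the tokens cross a connected set of holes one after another. For the lower bounds, including the exceptional width three, we use strips with one horizontal arc in each level. Disjoint rays in such a strip behave exactly like sliding tokens, and it is enough to count them.

The formula for the largest width forced by a given in-degree follows as well.
\end{abstract}

\section{Introduction}

Our notation follows~\cite{BangJensenGutin,Diestel}, and $\N=\{0,1,2,\ldots\}$. Halin~\cite{Halin} proved that infinitely many disjoint rays in one end of a graph force a subdivided hexagonal grid of infinite width. Stein~\cite{Stein} found the finite counterpart: an end with at least $\frac32n-1$ disjoint rays forces an $[n]\times\N$ grid minor. She showed this to be sharp by considering the product of a ray and a tree with three arms.

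For digraphs we use the ends introduced by Zuther~\cite{Zuther}. By a \emph{ray} we mean a dipath with a first vertex and no last one. Two rays are \emph{equivalent} if infinitely many disjoint dipaths, possibly trivial, lead from each of them to the other. An \emph{end} is an equivalence class, and its \emph{in-degree} is the largest number of disjoint rays in it. (Zuther's ends also contain anti-rays, which play no role here.) Directed versions of Halin's theorem were obtained by Hamann and Heuer~\cite{HamannHeuer} and, independently, by Reich~\cite{Reich}.

The \emph{directed hexagonal grid} $H_n$ of width $n$ has $n$ disjoint rays $L_i=g^i_0g^i_1g^i_2\cdots$, its \emph{rails}. Put $\varepsilon_i=1$ for odd $i$ and $\varepsilon_i=2$ for even $i$. The remaining arcs of $H_n$, its \emph{rungs}, are
\[
g^i_jg^{i+1}_j\quad(j\equiv\varepsilon_i \bmod 4),
\qquad
g^{i+1}_jg^i_j\quad(j\equiv\varepsilon_i+2 \bmod 4),
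\qquad 1\le i<n.
\]
Thus the rungs are disjoint, and consecutive rails are joined by infinitely many rungs in each direction. We also speak of the rails and rungs of a subdivision of $H_n$.

Let $k(n)$ be the smallest positive integer $k$ such that an end of in-degree at least $k$ always forces a subdivision of $H_n$ in its digraph. Hamann and Heuer showed that this number exists and raised the following question.

\begin{problem}[\cite{HamannHeuer}]
What is the exact value of $k(n)$?
\end{problem}

The answer is due to Zhu and Lyu, and our purpose is to prove it more simply.

\begin{theorem}[Zhu and Lyu~\cite{ZhuLyu}]\label{thm:main}
We have $k(1)=1$, $k(2)=2$, $k(3)=4$, and
\[
k(n)=\left\lfloor\frac{3n}{2}\right\rfloor-1\qquad\text{for all }n\ge4.
\]
\end{theorem}

As in~\cite{HamannHeuer,ZhuLyu}, a finite set $\cR$ of disjoint rays is encoded by its \emph{auxiliary ray digraph} $A(\cR)$. Call a dipath \emph{clean} if none of its inner vertices lies on a ray of $\cR$. The vertex set of $A(\cR)$ is $\cR$, and for distinct $R,S\in\cR$ there is an arc $RS$ if infinitely many disjoint clean dipaths lead from $R$ to $S$.

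For the upper bound we keep the framework of Zhu and Lyu. Rails are traced by tokens sliding on $A(\cR)$, and rungs come from their direct and handover events. Token games on undirected ray graphs had been used earlier by Bowler et al.~\cite{Bowler}. The core of the argument is a statement about tokens on a tree. In~\cite{ZhuLyu} it is proved by an induction that, like Stein's, deletes three leaves, and then simulates a puzzle on a caterpillar on top of the schedule for the smaller tree. We write down the required placements directly, from two orderings of the vertices (Theorem~\ref{thm:sweep}). The sweep also brings consecutive tokens next to a common hole, and this makes the passage to digraphs short.

For the lower bound we keep Stein's three-armed tree and her idea of examining the two outermost rays on each arm, both of which are also used in~\cite{ZhuLyu}. We thin out the product so that only one ray can change its position in each level. The second outermost ray then never leaves its arm, and the case of a ray switching arms disappears. The same construction, applied to a directed triangle, gives a sparse relative of the circular grid of~\cite{HamannHeuer}. It settles width three without the orbit computation of~\cite{ZhuLyu}.

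Section~2 contains the sweep and its directed form. In Section~3 we translate between tokens and rays and deduce the upper bound. Section~4 gives the examples and finishes the proof of Theorem~\ref{thm:main}, and Section~5 treats the inverse function of $k(n)$. Every lemma we need is proved below.

\section{A finite sweeping theorem}

A \emph{placement} of the tokens $1,\ldots,n$ on a finite graph or digraph is an injective map from $\{1,\ldots,n\}$ to its vertex set. Vertices without a token are \emph{holes}. In a graph, a \emph{move} takes one token to an adjacent hole.

The first lemma is a form of the three-branch argument familiar from the study of pathwidth of trees; compare~\cite{EST}. It is the source of the factor $3/2$ in the upper bound.

\begin{lemma}\label{lem:spine}
Every tree $T$ on at most $3h+3$ vertices contains a path $P$ such that each component of $T-P$ has at most $h$ vertices.
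\end{lemma}

\begin{proof}
Let $P$ be a minimal nonempty subtree such that each component of $T-P$ has at most $h$ vertices; note that $T$ itself has this property. Suppose that $P$ is not a path, so that it has three leaves. By minimality, each of these leaves, together with the components of $T-P$ attached to it, has at least $h+1$ vertices. These three sets are disjoint and miss the non-leaves of $P$. Hence $|V(T)|\ge3h+4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sweep}
Let $h\ge1$ and $2\le n\le2h+3$, and let $T$ be a tree on $n+h$ vertices. There is a placement $\pi_0$ of $n$ tokens on $T$ such that, for each $1\le i<n$, some sequence of moves from $\pi_0$ ends with the tokens $i$ and $i+1$ adjacent to a common hole.
\end{theorem}

\begin{proof}
Put $q=n+h$, and take $P=p_1\cdots p_m$ from Lemma~\ref{lem:spine}. We list the vertices of $T$ in two ways. Both lists consist of $m$ blocks. The $k$th block contains $p_k$ and the components of $T-P$ attached to $p_k$. These components are written one after another, in the same order in both lists.
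\begin{itemize}
\item In the list $a_1,\ldots,a_q$, the vertex $p_k$ opens its block, and the vertices of each component appear by nondecreasing distance from $P$.
\item In the list $b_1,\ldots,b_q$, the vertex $p_k$ closes its block, and the vertices of each component appear by nonincreasing distance from $P$.
\end{itemize}
The sweep will vacate vertices in the first order and refill them in the second.

Every $a_i$ with $i>1$ has a neighbour earlier in its list, and every $b_i$ with $i<q$ has a neighbour later in its list. So the sets $X_i=\{a_1,\ldots,a_i\}$ and $Y_i=\{b_i,\ldots,b_q\}$ are connected. When we pass from the first list to the second, a vertex of $P$ overtakes nothing. A vertex of a component $C$ can overtake only one vertex of $P$ and the other vertices of $C$, so at most $|V(C)|\le h$ vertices in all. Therefore
\begin{equation}\label{eq:shift}
b_i\in X_{i+h}\qquad(1\le i\le n).
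\end{equation}

For $0\le i\le n$, let $\pi_i$ put the tokens $1,\ldots,n$, in this order, on
\[
b_1,\ldots,b_i,\ a_{i+h+1},\ldots,a_q.
\]
These vertices are distinct by~\eqref{eq:shift}. For $1\le i\le n$, the placements $\pi_{i-1}$ and $\pi_i$ agree on all tokens other than $i$, and these tokens occupy exactly the complement of
\[
Z_i=X_{i+h}\cap Y_i.
\]
So in both placements $Z_i$ consists of the $h$ holes and the position of token $i$. As an intersection of two subtrees, $Z_i$ is connected. Hence token $i$ can move freely in $Z_i$, and in particular $\pi_i$ can be reached from $\pi_{i-1}$.

Now let $1\le i<n$ and consider $\pi_i$. Since $Z_{i+1}$ is connected and $h\ge1$, token $i+1$ is adjacent to a hole $w$. Move token $i$ towards $w$ along a path in $Z_i$, and stop one step short of $w$.
\end{proof}

Now let $A$ be a finite digraph. A \emph{slide along} an arc $uv$ takes a token from $u$ to a hole at $v$. A placement is \emph{reachable} from another if it arises from it by finitely many slides. The next fact is known; see~\cite{Ardizzoni}, \cite[Proposition~3]{Nebel} and~\cite{ZhuLyu}.

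\begin{lemma}\label{lem:undo}
In a finite strong digraph, every slide can be undone by further slides.
\end{lemma}

\begin{proof}
Consider a slide along $uv$ from a placement $\pi$, and choose a directed cycle through $uv$. Let the hole at $v$ travel once backwards round this cycle, exchanging places with the content of each vertex it meets. Every exchange is a slide or changes nothing, and the first one is the given slide. The round ends with a hole at $v$, so it can be repeated. Each round permutes the contents of the vertices by the same permutation, so some positive number of rounds restores $\pi$.
\end{proof}

Suppose that tokens $x$ and $y$ stand on $u$ and $v$, respectively. Following~\cite{ZhuLyu}, we distinguish two kinds of \emph{event} $x\Rightarrow y$. A \emph{direct event} is available if $uv$ is an arc. A \emph{handover} is available if $vu$ is an arc and some arc leads from $u$ to a hole; then $x$ can slide off $u$, and $y$ can take its place.

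Call a placement $\pi$ \emph{good} if, whenever $|x-y|=1$, from every placement reachable from $\pi$ one can reach a placement in which an event $x\Rightarrow y$ is available.

\begin{theorem}\label{thm:good}
Let $h\ge1$ and $2\le n\le2h+3$. Every strong digraph $A$ on $n+h$ vertices has a good placement of $n$ tokens.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sweep} to a spanning tree $T$ of the underlying graph of $A$. We claim that $\pi_0$ is good. By Lemma~\ref{lem:undo}, we can return to $\pi_0$ from every placement reachable from it. Moreover, every move in $T$ is a slide or the reverse of one, so it can be carried out by slides.

Given $x,y$ with $|x-y|=1$, we can therefore bring $x$ and $y$ to neighbours $u$ and $v$ of a hole $w$. If $uw$ is an arc, move $y$ to $w$. If instead $wv$ is an arc, move $x$ to $w$. Either move makes a direct event $x\Rightarrow y$ available. Otherwise $wu$ and $vw$ are arcs, and moving $x$ to $w$ makes a handover $x\Rightarrow y$ available.
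\end{proof}

\section{From sliding tokens to disjoint rays}

Let $\sigma=(e_0,e_1,\ldots)$ be a sequence of arcs of a finite digraph $A$. The \emph{strip} $S(A,\sigma)$ has vertex set $V(A)\times\N$, with \emph{columns} $\{v\}\times\N$ and \emph{levels} $V(A)\times\{t\}$. It has all \emph{vertical} arcs $(v,t)(v,t+1)$ and, in each level $t$, the single \emph{horizontal} arc $(u,t)(v,t)$, where $e_t=uv$.

A \emph{schedule} for $\sigma$ is a sequence $(\pi_t)_{t\ge t_0}$ of placements in which $\pi_{t+1}$ either equals $\pi_t$ (an \emph{idle step}) or arises from $\pi_t$ by a slide along $e_t$. The \emph{trajectory} of a token $z$ is the ray of $S(A,\sigma)$ whose vertices in level $t\ge t_0$ are $(\pi_t(z),t)$ and $(\pi_{t+1}(z),t)$. These two vertices coincide unless $z$ slides at time $t$.

\begin{lemma}\label{lem:dictionary}
The trajectories of a schedule are disjoint. Conversely, if finitely many disjoint rays of $S(A,\sigma)$ start below level $t_0$, then their parts in the levels $t\ge t_0$ are the trajectories of a schedule.
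\end{lemma}

\begin{proof}
The first statement holds because a token slides only into a hole. For the second, note that levels are finite and no arc goes down. So the $z$th ray enters each level $t\ge t_0$ exactly once, say at $(\pi_t(z),t)$, and $\pi_t$ is injective. At most one of the rays uses the horizontal arc of level $t$, and if one does, then the head of this arc lies on no other ray. Thus $\pi_{t+1}$ equals $\pi_t$ or arises from it by a slide along $e_t$.
\end{proof}

The next two lemmas take the place of the lifting lemma of~\cite{ZhuLyu}. That $A(\cR)$ is strong was noted in~\cite{HamannHeuer}.

\begin{lemma}\label{lem:embed}
Let $\cR$ be a finite set of disjoint equivalent rays in a digraph $D$. Then $A=A(\cR)$ is strong. For every sequence $\sigma$ of arcs of $A$, the digraph $D$ contains a subdivision of $S(A,\sigma)$ in which each column $\{R\}\times\N$ is represented by a tail of $R$.
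\end{lemma}

\begin{proof}
Split $\cR$ into two nonempty parts. Infinitely many disjoint dipaths lead from a ray of the first part to a ray of the second. Each contains a clean subpath from the first part to the second, and infinitely many of these subpaths join the same two rays. So some arc of $A$ leads from the first part to the second. Hence $A$ is strong.

We embed the strip level by level. Let $e_t=RS$. The vertices used so far, together with the initial segments of the rays of $\cR$ up to those vertices, form a finite set $F$. Choose a clean $R$--$S$ dipath avoiding $F$ to represent the horizontal arc of level $t$, with its endpoints representing $(R,t)$ and $(S,t)$. For every other $R'\in\cR$, represent $(R',t)$ by a vertex of $R'$ outside $F$. The vertical arcs are represented by the segments of the rays between consecutive chosen vertices.
\end{proof}

\begin{lemma}\label{lem:grid}
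If $A$ has a good placement of $n\ge2$ tokens, then $S(A,\sigma)$ contains a subdivision of $H_n$ for some $\sigma$.
\end{lemma}

\begin{proof}
We build $\sigma$ and a schedule together, starting from the good placement. The trajectory $Q_i$ of token $i$ will represent $L_i$. Treat the rungs of $H_n$ one at a time, by nondecreasing lower index $j$.

Suppose that the next rung leads from $L_x$ to $L_y$. Perform slides until an event $x\Rightarrow y$ is available, appending the arcs used to $\sigma$. Then make one idle step, appending an arbitrary arc. Let $t$ be the current time, and let $x$ and $y$ stand on $u$ and $v$.
\begin{itemize}
\item For a direct event, make an idle step with $e_t=uv$. Represent the rung by the horizontal arc $(u,t)(v,t)$.
\item For a handover, slide $x$ off $u$ at time $t$ and slide $y$ along $vu$ at time $t+1$. Represent the rung by the vertical arc $(u,t)(u,t+1)$.
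\end{itemize}
In both cases the chosen arc leads from $Q_x$ to $Q_y$.

The rays $Q_i$ are disjoint by Lemma~\ref{lem:dictionary}. The rung ends occur along $Q_i$ in the same order as along $L_i$, and the idle steps leave a spare vertex before each of them. The spare vertices suffice to represent the vertices of $L_i$ that lie on no rung, since no two of these are consecutive. After discarding unused initial segments of the $Q_i$, we have a subdivision of $H_n$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $h\ge1$ and $2\le n\le2h+3$, or let $h=0$ and $n=2$. If a digraph $D$ has an end $\omega$ of in-degree at least $n+h$, then $D$ contains a subdivision of $H_n$ with all its rails in $\omega$.
\end{theorem}

\begin{proof}
Let $\cR$ consist of $n+h$ disjoint rays of $\omega$. Then $A(\cR)$ is strong, and it has a good placement of $n$ tokens. For $h\ge1$ this is Theorem~\ref{thm:good}. For $h=0$ the digraph $A(\cR)$ is a directed $2$-cycle, so both direct events are always available. Lemmas~\ref{lem:grid} and~\ref{lem:embed} now give a subdivision of $H_n$ in $D$. Each of its rails has infinitely many vertices on the rays of $\cR$. It therefore meets one of them infinitely often and belongs to $\omega$.
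\end{proof}

\section{Two obstructions and proof of the main theorem}

For a finite strong digraph $A$ with at least two vertices, let $S(A)=S(A,\sigma)$, where $\sigma$ runs periodically through all arcs of $A$. Every dipath of $A$ can be followed in $S(A)$ from an arbitrarily high level, by going up a column until the next required arc appears. So all columns are equivalent. By Lemma~\ref{lem:dictionary}, there are at most $|V(A)|$ disjoint rays. Hence $S(A)$ has an end of in-degree exactly $|V(A)|$.

\begin{lemma}\label{lem:triangle}
If $A$ is a directed triangle, then $S(A)$ contains no subdivision of $H_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dictionary}, the three rails of such a subdivision would give a schedule without holes, and hence without slides. So from some level on, the rails are the three columns. They then cover all vertices, and every sufficiently high rung is a single horizontal arc. But no two columns are joined by horizontal arcs in both directions.
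\end{proof}

A \emph{spider} is a tree made of three nontrivial paths, its \emph{arms}, that start at a common vertex $o$ and are otherwise disjoint. The vertex $o$ belongs to all three arms. We regard a spider as a strong digraph by replacing each edge with two opposite arcs.

\begin{lemma}\label{lem:spider}
Let $A$ be a spider in which any two arms have at most $n-2$ edges in total. Then $S(A)$ contains no subdivision of $H_n$.
\end{lemma}

\begin{proof}
For a token $y$ on a given arm, say that a token is \emph{beyond} $y$ if it lies on that arm and is farther from $o$. In any schedule, no token can pass through the vertex occupied by $y$, and $y$ itself slides only into holes. Therefore:
\begin{equation}\label{eq:beyond}
\text{while $y$ stays on the arm, the set of tokens beyond $y$ does not change.}
\end{equation}

Suppose that $Q_1,\ldots,Q_n$ are the rails of a subdivision of $H_n$, all starting below level $t_0$, and consider the schedule given by Lemma~\ref{lem:dictionary}. At most $n-2$ vertices lie outside any one arm, so every arm carries at least two tokens at all times. In particular, the outermost tokens of the three arms at time $t_0$ are not on $o$ and are distinct. One of them, say $x$, is neither $1$ nor $n$.

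Let $y$ be the second outermost token on the arm of $x$ at time $t_0$. Then $y$ never leaves this arm. Indeed, it could leave only from $o$, and by~\eqref{eq:beyond} its first departure would leave $x$ alone on the arm. Hence $x$ is the only token beyond $y$ at all times.

Choose $z\in\{x-1,x+1\}\setminus\{y\}$ and a rung from $Q_x$ to $Q_z$ lying above level $t_0$. Let $Q$ be the ray that follows $Q_x$, then this rung, and then $Q_z$. It is disjoint from $Q_y$, so these two rays also give a schedule from time $t_0$. The token of $Q$ starts beyond $y$, and by~\eqref{eq:beyond} it stays there. But eventually it has the same position as $z$, which is never beyond $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H_1$ is just a ray, $k(1)=1$. Theorem~\ref{thm:upper} gives $k(2)\le2$ with $h=0$, and $k(3)\le4$ with $h=1$. A single ray shows that $k(2)>1$, and Lemma~\ref{lem:triangle} shows that $k(3)>3$.

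Let $n\ge4$, and put $h=\lfloor n/2\rfloor-1$. Then $h\ge1$ and $2h+2\le n\le2h+3$, so Theorem~\ref{thm:upper} gives $k(n)\le n+h$. Now let $A$ be the spider whose arms have $h$, $h$ and $n-2-h$ edges. It has $n+h-1$ vertices, and any two arms have at most $n-2$ edges in total. So $S(A)$ has an end of in-degree $n+h-1$ and, by Lemma~\ref{lem:spider}, no subdivision of $H_n$. Thus $k(n)=n+h=\lfloor3n/2\rfloor-1$.
\end{proof}

\section{The width forced by a given in-degree}

Zhu and Lyu also considered the largest width $W(d)$ such that every end of in-degree exactly $d$ contains the rails of a subdivision of $H_{W(d)}$. Their formula follows from the same arguments.

\begin{corollary}[\cite{ZhuLyu}]
We have $W(1)=1$, $W(2)=W(3)=2$, and $W(d)=\lfloor2d/3\rfloor+1$ for all $d\ge4$.
\end{corollary}

\begin{proof}
Rails are disjoint, so $W(d)\le d$. Together with Theorem~\ref{thm:upper} and Lemma~\ref{lem:triangle}, this settles $d\le3$. For $d\ge4$, put $h=\lfloor(d-1)/3\rfloor$ and $n=d-h=\lfloor2d/3\rfloor+1$. Then $h\ge1$ and $n\le2h+3$, so $W(d)\ge n$ by Theorem~\ref{thm:upper}. Let $A$ be the spider on $d$ vertices whose arms are as equal as possible. Its shortest arm has $h$ edges, so any two arms have at most $d-1-h=n-1$ edges in total. By Lemma~\ref{lem:spider}, $S(A)$ contains no subdivision of $H_{n+1}$, and hence none of a wider grid. Thus $W(d)=n$.
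\end{proof}

\section*{Declaration on the Use of AI}
This paper was written by an AI system. The earlier results and ideas on which it builds are attributed in the text.

\end{document}
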